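\documentclass{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}

\newcommand{\ms}{\medskip}
\newcommand{\noi}{\noindent}
\newcommand{\q}{{\cal Q}}
\newcommand{\s}{{\cal S}}
\newcommand{\cc}{{\cal C}}
\newcommand{\ff}{{\cal F}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{\noi{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\ms}
\newcommand{\lqed}{\hfill$\bigtriangledown$\ms}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\begin{document}

\title{A solution of Dirac's quantization problem for $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Dirac's quantization problem for $\R^{2n}$ has a solution. All polynomials in the positions and momenta can be represented by essentially self-adjoint operators on one invariant domain, dense in Schwartz space, so that Poisson brackets go exactly to commutators and the positions and momenta go to the Schr\"odinger operators. Thus the Groenewold-Van~Hove theorem is false without an extra regularity hypothesis. The dynamics of Weyl quantization is a limit of the dynamics of such solutions. We also determine how much decay of the states is needed to restore Groenewold's contradiction: the threshold is exactly quasi-analyticity.
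\end{abstract}

\section{Introduction}

Dirac \cite{Di} proposed that quantization should turn Poisson brackets into commutators. The resulting problem is to find a linear map $\q$ with this property from the polynomials on $\R^{2n}$ to essentially self-adjoint (``e.s.a.'') operators on a common dense invariant domain, sending $1$ to the identity and $q^i,p_i$ to the Schr\"odinger operators. Since Groenewold's paper of 1946 \cite{Gr} it has been accepted that there is no such map.

Groenewold's argument needs to know that $\q(q^2)-\q(q)^2$, which commutes with $\q(q)$ and $\q(p)$, is a scalar. This operator is unbounded and commutes with them only on the domain, so Schur's lemma does not apply directly. Rigorous versions of the theorem bridge the gap with a further hypothesis: strong commutativity in the approach of Van~Hove \cite{vH,AM,Ch}, operators defined on the whole of Schwartz space in \cite{Fo}, integrability on the quadratic polynomials in \cite{GGT}. Gotay \cite{Go1} needed only that the domain contain a dense set of vectors which are analytic for the positions and momenta. That axiom was introduced to exclude nonintegrable representations of the Heisenberg algebra. One might therefore expect it to be redundant once the $\q(q^i)$ and $\q(p_i)$ are known to be the Schr\"odinger operators, and the theorem is sometimes quoted without it; see, e.g., the remark after requirement~8 in \cite[\S2.2]{Gi}.

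In this paper we prove that the gap is real: {\em Dirac's problem, as stated above, has a solution} (Theorem~\ref{thm:strong}). The domain is dense in Schwartz space in the Schwartz topology, and every polynomial, whether or not its flow is complete, becomes an e.s.a.\ operator. The solutions are plentiful enough to imitate ordinary quantum mechanics. There is one sequence of them whose unitary groups converge to those of Weyl quantization, for every polynomial whose Weyl operator is e.s.a.\ (Theorem~\ref{thm:approx}). Finally, we locate the point at which Groenewold's contradiction sets in. A single nonzero vector in the domain with quasi-analytic decay in position already produces it, while no weaker Denjoy-Carleman condition does, even when imposed on the entire domain (Theorem~\ref{thm:DC}).

Earlier positive results change the problem. Prequantization and its variants give up irreducibility \cite{vH,Jo}; the Born-Jordan rule obeys Dirac's condition for functions of the form $T(p)+V(q)$ \cite{dGN}; and the ``go'' theorems of \cite{Go2,GG} concern $T^2$ and $T^*\R_+$. Operators which commute on a core but not strongly are well known from Nelson's example \cite[\S VIII.5]{RS}, as are the related nonintegrable canonical pairs \cite{Sch,Re}. In our solutions, by contrast, the canonical pair is the standard one.

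The construction treats Dirac's rule as an infinite system of moment conditions on Schwartz functions. It borrows two ideas from the moment problem. Small bumps placed far away change high moments while hardly affecting low ones (cf.\ \cite{Du}), and truncated positive data can be extended by making the top moments large. Moment problems for enveloping algebras and for the Weyl algebra are studied in \cite{MS,KKW}. Essential self-adjointness of uncountably many operators at once requires a further argument, given in Lemma~\ref{lem:dec}.

\section{Background}

Let $P$ be the Lie algebra of real polynomials on $\R^{2n}$, with the Poisson bracket normalized by $\{p_i,q^j\}=\delta_i^j$, and let $P^m$ consist of those of degree at most $m$. We also write $z_1,\dots,z_{2n}$ for $q^1,\dots,q^n,p_1,\dots,p_n$, and $\s$ for the Schwartz space in $L^2=L^2(\R^n)$. Inner products are linear in the first variable.

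In \cite{Go1} a quantization of $P$ is a linear map $\q$ into the symmetric operators preserving a dense domain $D$ in a Hilbert space, subject to five axioms:
\begin{itemize}
\item[(Q1)] $\q(\{f,g\})=\frac i\hbar[\q(f),\q(g)]$;
\item[(Q2)] $\q(1)=I$;
\item[(Q3)] $\q(f)$ is e.s.a.\ whenever the Hamiltonian flow of $f$ is complete;
\item[(Q4)] the $\q(z_j)$ act irreducibly;
\item[(Q5)] the vectors of $D$ which are analytic for each $\q(z_j)$ are dense.
\end{itemize}
The Strong No-Go Theorem of \cite{Go1} says that these are inconsistent. We drop (Q5), and fix the basic observables instead.

\begin{defn}
A {\rm Dirac map} is a linear map $\q$ from $P$ to the symmetric operators preserving a subspace $D\subset\s$, dense in $L^2$, which satisfies {\rm (Q1)}, {\rm (Q2)} and
\[\q(q^j)=q^j,\qquad \q(p_j)=-i\hbar\,\partial/\partial q^j\qquad\mbox{on }D.\]
\end{defn}

It is convenient to express this in terms of modules. Let $U$ be the complex unital $*$-algebra generated by self-adjoint elements $\hat f$, depending linearly on $f\in P$, with relations $\hat1=1$ and $[\hat f,\hat g]=-i\hbar\,\widehat{\{f,g\}}$. The $\hat z_j$ generate the Weyl algebra $A$. It acts on $\s$ by the Schr\"odinger operators, and the seminorms $\|a\psi\|$, $a\in A$, define the topology of $\s$. A Dirac map is a $*$-representation of $U$ on $D$ extending this action of $A$.

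The monomials $x$ of degree at least two span a Lie subalgebra of $P$; let $B\subset U$ be generated by the corresponding $\hat x$. Order the letters $\hat z_j$ and $\hat x$, with the $\hat z_j$ first. By the Poincar\'e-Birkhoff-Witt (PBW) theorem the ordered words form a basis of $U$.

We shall use several filtrations of $U$. Given $\rho>0$, assign weight $1$ to $\hat z_j$ and weight $\lceil\rho\deg x\rceil$ to $\hat x$, and let $U_k$ be the span of the words of weight at most $k$. The commutator of two letters has weight at most the sum of their weights, and strictly less if one of them is a $\hat z_j$. Hence the ordered words of weight at most $k$ form a finite basis of $U_k$, and
\[\gr\,U=\C[z]\otimes\gr\,B\]
with the $z_j$ central. Filtering once more by the length of words produces a polynomial ring in self-adjoint variables. It follows that $\gr\,U$ has no zero divisors, and that $\sum u_\nu^*u_\nu=0$ in $\gr\,B$ only if all $u_\nu=0$.

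A {\em weighted module} is a free left $U$-module $M$ whose basis elements $e_i$ have integer weights $w_i\ge0$, with only finitely many below any bound. It is filtered by the finite-dimensional spaces $M_k=\sum U_{k-w_i}e_i$. As an $A$-module it is free on the elements $ue_i$, where $u$ is an ordered word in the $\hat x$. We call these the {\em $A$-generators}. Those of weight at most $k$ form a finite basis of the $A$-module
\[M^{[k]}=AM_k.\]

All forms will be Hermitian. A form $F$ is {\em $U$-invariant} if $F(uv,v')=F(v,u^*v')$ for all $u\in U$, and $A$-invariance is defined likewise. The $U$-invariant forms on $M$ are given by
\begin{equation}\label{eq:forms}
F(ue_i,u'e_j)=F_{ij}(u'^*u),
\end{equation}
where the $F_{ij}$ are arbitrary linear functionals on $U$ with $F_{ji}(u^*)=\ol{F_{ij}(u)}$. Two forms {\em agree through degree $d$} if they agree on all pairs of elements whose weights add up to at most $d$. For $A$-invariant forms on $M^{[k]}$, agreement through degree $2k$ is the same as agreement on $M_k\times M_k$, since factors $\hat z_j$ can be moved from one argument to the other.

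An $A$-linear map $J$ into $\s$ is specified by arbitrary values on the $A$-generators. Its {\em Gram form} $G_J(v,v')=\la Jv,Jv'\ra$ is $A$-invariant.

\begin{defn}
A {\rm solution} is an injective $A$-linear map $J:M\to\s$ whose Gram form is $U$-invariant. For $k\ge0$, a {\rm $k$-solution} is an injective $A$-linear map $J:M^{[k]}\to\s$ whose Gram form agrees through degree $2k$ with some $U$-invariant form on $M$.
\end{defn}

A solution whose image $D$ is dense gives the Dirac map
\begin{equation}\label{eq:Q}
\q(f)Jv=J(\hat fv).
\end{equation}
A solution restricts to a $k$-solution for every $k$ and every choice of weights. A $k$-solution remains one if basis elements of weight greater than $k$ are adjoined to $M$. If all the $e_i$ have weight $k$, then every injective $A$-linear map $M^{[k]}\to\s$ is a $k$-solution.

\section{Wave Packets}

We first find out how a Gram form can be altered in one degree without disturbing the lower ones. In this section $L$ is a free $A$-module with a finite basis $g_i$ of weights $w_i$, filtered accordingly, so that $\gr\,L$ is a free $\C[z]$-module. Let $\ff_d$ be the finite-dimensional real space of $A$-invariant forms on $L$, modulo agreement through degree $d$. Let $\Sigma_d\subset\ff_d$ consist of those which vanish through degree $d-1$. An element of $\Sigma_d$ is a pairing of $\gr_lL$ with $\gr_{d-l}L$, for all $l$, under which the $z_j$ are symmetric.

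An {\em evaluation at} $\zeta\in\R^{2n}$ is a linear functional $\chi$ on $\gr\,L$ with $\chi(z_jv)=\zeta_j\chi(v)$. The numbers $\chi(g_i)$ are arbitrary and determine it. It defines an element $|\chi|^2$ of $\Sigma_d$, namely $(v,v')\mapsto\chi(v)\ol{\chi(v')}$. Let $\cc_d\subset\Sigma_d$ be the cone of finite sums of these.

\begin{lem}\label{lem:cone}
{\rm (a)} If $d$ is odd, then $\cc_d=\Sigma_d$.

{\rm (b)} If $L=M^{[k]}$, there is a $U$-invariant form $H$ on $M$ which vanishes through degree $2k-1$ and whose restriction to $L$ is an interior point of $\cc_{2k}$ in $\Sigma_{2k}$.
\end{lem}

\pf The real linear functionals on $\Sigma_d$ are $\Gamma\mapsto\sum\Gamma(b_{ij}g_i,g_j)$, where $b=(b_{ij})$ is a Hermitian matrix of homogeneous polynomials of degrees $d-w_i-w_j$. The value of $b$ on $|\chi|^2$ is $\sum b_{ij}(\zeta)\chi(g_i)\ol{\chi(g_j)}$. If this always vanishes then $b=0$, so $\cc_d$ spans $\Sigma_d$. Replacing $\zeta$ by $-\zeta$ and $\chi(g_i)$ by $(-1)^{w_i}\chi(g_i)$ multiplies $|\chi|^2$ by $(-1)^d$, which proves (a).

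The $U$-invariant forms vanishing through degree $2k-1$ give a linear subspace of $\Sigma_{2k}$. If (b) fails, some $b\ne0$ vanishes on this subspace and is nonnegative on $\cc_{2k}$. Then $b(\zeta)$ is positive semidefinite for every $\zeta$. Fix a basis element $e$ of $M$, and consider the $A$-generators $g_i=u_ie$ belonging to it. By (\ref{eq:forms}) the vanishing of $b$ implies that the corresponding block of $b$ satisfies
\[\sum b_{ij}\,u_j^*u_i=0\quad\mbox{in }\gr\,U.\]
Set $z=\zeta$ and write $b_{ij}(\zeta)=\sum_\nu\gamma_{\nu i}\ol{\gamma_{\nu j}}$. We obtain $\sum v_\nu^*v_\nu=0$ in $\gr\,B$, with $v_\nu=\sum_i\gamma_{\nu i}u_i$. Thus all $v_\nu$, and hence all $\gamma_{\nu i}$, vanish. So every diagonal block of $b(\zeta)$ is zero, and $b=0$, a contradiction. \lqed

\begin{lem}\label{lem:free}
For every open ball $\Omega\subset\R^n$ there is an injective $A$-linear map $L\to C_c^\infty(\Omega)$.
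\end{lem}

\pf Using disjoint smaller balls, we may suppose that $L=A$. Take a rapidly convergent sum $\xi\in C_c^\infty(\Omega)$ of bumps with disjoint supports, such that each monomial in $q$ is a nonzero multiple of $\xi$ on some open set. If $a\xi=0$, then the differential operator $a$ kills every monomial, so $a=0$. \lqed

We shall use this as follows. Suppose an $A$-linear map has compactly supported values. Adding to it an injective map supported in a ball disjoint from those supports makes it injective, because $A$ acts locally. The Gram forms of the two maps simply add.

\begin{lem}\label{lem:packet}
Let $J:L\to\s$ be injective and $A$-linear, and let $\Gamma\in\cc_d$. For large $R$ there are injective $A$-linear maps $J_R:L\to C_c^\infty(\R^n)$ such that $G_{J_R}=G_J+\Gamma$ in $\ff_d$ and
\[\lim_{R\to\infty}\|J_Rv-Jv\|^2=\Gamma(v,v)\qquad(v\in L_l,\ 2l\le d).\]
In particular the limit is zero if $2l<d$.
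\end{lem}

\pf Write $\Gamma=\sum_{\nu=1}^N|\chi_\nu|^2$, with $\chi_\nu$ an evaluation at $\zeta_\nu$. Fix a unit vector $\phi\in C_c^\infty$. For $\zeta=(q_0,p_0)$ put $T_\zeta\phi(q)=e^{ip_0\cdot q/\hbar}\phi(q-q_0)$, so that $\hat z_jT_\zeta=T_\zeta(\hat z_j+\zeta_j)$. Define an $A$-linear map $X_R$ by
\[X_Rg_i=R^{\,w_i-d/2}\sum_\nu\chi_\nu(g_i)\,T_{\zeta_\nu(R)}\phi,\qquad \zeta_\nu(R)=R\zeta_\nu+\nu\sqrt R\,(1,0,\dots,0).\]
For large $R$ the supports of the $N$ packets are disjoint from each other and from the ball $|q|\le2R^{1/4}$. If $a$ is a word of length $l$ in the $\hat z_j$, then
\[G_{X_R}(ag_i,g_j)=R^{\,l+w_i+w_j-d}\Big(\sum_\nu a(\zeta_\nu)\chi_\nu(g_i)\ol{\chi_\nu(g_j)}+o(1)\Big).\]
Hence $G_{X_R}\to\Gamma$ in $\ff_d$.

Define $Y_Rg_i$ by multiplying $Jg_i$ by a cutoff $\kappa(q/R^{1/4})$, where $\kappa=1$ for $|q|\le1$ and $\kappa=0$ for $|q|\ge2$. Then $Y_Rg_i\to Jg_i$ in $\s$. By Lemma~\ref{lem:free} choose an injective $\Xi_R$, supported in a ball disjoint from $|q|\le2R^{1/4}$ and from the packets, and scale it so that $G_{\Xi_R}\to0$ in $\ff_d$. The map $J^0_R=X_R+Y_R+\Xi_R$ satisfies $G_{J^0_R}\to G_J+\Gamma$.

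It remains to remove the error. As $J$ is injective and $C_c^\infty$ is dense in $L^2$, we can choose $A$-linear maps $S_\Delta:L\to C_c^\infty$, depending linearly on $\Delta\in\ff_d$, with
\[\la S_\Delta g_i,Jv\ra={\textstyle\frac12}\Delta(g_i,v)\qquad(v\in L_{d-w_i}).\]
All the $S_\Delta g_i$ are supported in one compact set, near which $J^0_R=J$ when $R$ is large. Therefore
\[G_{J^0_R+S_\Delta}=G_{J^0_R}+\Delta+G_{S_\Delta}\quad\mbox{in }\ff_d.\]
The map $\Delta\mapsto\Delta+G_{S_\Delta}$ does not depend on $R$, and its derivative at $0$ is the identity. By the inverse function theorem there are $\Delta_R\to0$ for which $J_R=J^0_R+S_{\Delta_R}$ has Gram form $G_J+\Gamma$ in $\ff_d$. This map is injective because of $\Xi_R$. Finally, $J_Rv-Jv-X_Rv\to0$ for $v\in L_l$ with $2l\le d$, and $\|X_Rv\|^2\to\Gamma(v,v)$. \lqed

\section{The Weak Go Theorem}

We now construct Dirac maps, leaving self-adjointness to the next section. The point is that a $k$-solution can always be continued after an arbitrarily small change.

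\begin{prop}\label{prop:step}
Let $J$ be a $k$-solution, let $F$ be a $U$-invariant form agreeing with $G_J$ through degree $2k$, and let $\ep>0$. There is a $(k+1)$-solution $J'$ with values in $C_c^\infty$ such that $G_{J'}$ agrees with $F$ through degree $2k+1$ and
\begin{equation}\label{eq:close}
\|J'v-Jv\|\le\ep\|Jv\|\qquad(v\in M_k).
\end{equation}
\end{prop}

\pf On $M^{[k]}$ the form $F-G_J$ lies in $\Sigma_{2k+1}=\cc_{2k+1}$. Lemma~\ref{lem:packet} gives an injective $J_1:M^{[k]}\to C_c^\infty$, as close to $J$ on $M_k$ as we like, whose Gram form agrees with $F$ through degree $2k+1$.

For each $A$-generator $g$ of weight $k+1$ choose $J_1g\in C_c^\infty$ with $\la J_1g,J_1v\ra=F(g,v)$ for all $v\in M_k$. Add to these new values the functions provided by Lemma~\ref{lem:free} in a ball disjoint from all the supports so far. Now $J_1$ is injective on $M^{[k+1]}$. Its Gram form still agrees with $F$ through degree $2k+1$, because by $A$-invariance the only new conditions are the ones just imposed.

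Take $H$ from Lemma~\ref{lem:cone}(b) with $k+1$ in place of $k$. For large $t$ the form $F-G_{J_1}+tH$ lies in $\cc_{2k+2}$. Lemma~\ref{lem:packet} then gives $J'$, as close to $J_1$ on $M_k$ as we like, whose Gram form agrees with the $U$-invariant form $F+tH$ through degree $2k+2$. \qed

\begin{prop}\label{prop:ext}
For every $k$-solution $J$ and $\ep>0$ there is a solution $J'$ satisfying {\rm (\ref{eq:close})}.
\end{prop}

\pf Starting from $J_k=J$, Proposition~\ref{prop:step} yields $l$-solutions $J_l$ for $l\ge k$ such that $G_{J_{l+1}}=G_{J_l}$ on $M_l\times M_l$ and $\|J_{l+1}v-J_lv\|\le2^{-l-1}\ep\|J_lv\|$ on $M_l$. Thus $J_lv$ converges in $L^2$ for every $v\in M$. So does $aJ_lv=J_l(av)$ for every $a\in A$, and hence $J_lv$ converges in $\s$. The limit $J'$ is $A$-linear and satisfies (\ref{eq:close}). Its Gram form equals $G_{J_l}$ on $M_l\times M_l$ for every $l$, so it is positive definite and $U$-invariant. \qed

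Let $M^\infty$ be the free $U$-module on $e_1,e_2,\dots$, and let $\cal Z$ be the set of solutions on $M^\infty$. It does not depend on any weights. The $A$-linear maps $M^\infty\to\s$ form a countable product of copies of $\s$, whose topology is that of pointwise convergence in $L^2$. Invariance of the Gram form is a closed condition, and injectivity is a countable intersection of open ones. So $\cal Z$ is completely metrizable, and a Baire space. We say that a property holds for {\em generic} $J$ if it holds on a dense $G_\delta$ subset of $\cal Z$.

By Proposition~\ref{prop:ext}, any $k$-solution on the module generated by finitely many $e_i$ can be approximated on its $M_k$ by elements of $\cal Z$: give the remaining $e_i$ weights greater than $k$ and tending to infinity. In particular $\cal Z$ is nonempty, by Lemma~\ref{lem:free}.

\begin{thm}[Weak Go Theorem]\label{thm:weak}
For generic $J\in{\cal Z}$ the image of $J$ is dense in $\s$ in the Schwartz topology. In particular, Dirac maps exist.
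\end{thm}

\pf Fix $\phi\in C_c^\infty$, an integer $s\ge1$ and $\ep>0$. Consider the open set of those $J\in{\cal Z}$ for which some $v$ satisfies $\|a(Jv-\phi)\|<\ep$ for all words $a$ of length at most $s$ in the $\hat z_j$. Since $\s$ is separable and $C_c^\infty$ is dense in it, it is enough to show that this set is dense.

Let $J\in{\cal Z}$. A basic neighborhood of $J$ restricts its values on a finite-dimensional subspace $V$ of some $M=Ue_1\oplus\dots\oplus Ue_r$. Take $\rho=s$, give $e_1,\dots,e_r$ weight $0$, and choose $k\ge s$ with $V\subset M_k$. By Lemma~\ref{lem:packet} with $\Gamma=0$ and $d=2k$, we may replace $J$ by a $k$-solution on $M$ with values in $C_c^\infty$.

Adjoin $e=e_{r+1}$ with weight $k-s$. Every $\hat x$ has weight greater than $s$, so $e$ is the only new $A$-generator of weight at most $k$. Put $Je=\phi+\xi$, where $\xi$ is a very small function from Lemma~\ref{lem:free}, supported away from all the other functions. The extended $J$ is injective.

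Extend the antilinear functional $v\mapsto\la Je,Jv\ra$ from $M^{[k]}$ to an antilinear functional $\Lambda$ on $M$. Extend the Hermitian functional $a\mapsto\la aJe,Je\ra$ from $A$ to a Hermitian functional $\Lambda'$ on $U$. The formul\ae\ $F(ue,v)=\Lambda(u^*v)$ and $F(ue,u'e)=\Lambda'(u'^*u)$ extend the invariant form of $J$ to $M\oplus Ue$, and show that the extended $J$ is a $k$-solution. The elements of $V$, and the $ae$ with $a$ of length at most $s$, have weight at most $k$. So Proposition~\ref{prop:ext} completes the proof. \qed

\section{The Strong Go Theorem}

To make $\q(f)$ e.s.a.\ we compress it to a finite-dimensional subspace, where it is self-adjoint, and then enlarge the domain so that the graph of $\q(f)$ nearly contains the graph of the compression. This has to be done for a whole compact family of polynomials at once.

\begin{lem}\label{lem:dec}
Let $\rho=1/m$ with $m\ge2$, so that $U_1$ is spanned by the $\hat f$ with $f\in P^m$. Let $K\subset P^m$ be compact, and let $\lambda$ be a linear functional on $P^m$ which vanishes on $P^1$ but nowhere on $K$. Let $J$ be a $k$-solution, $k\ge1$, on a weighted module $M$ of finite rank, and let $\pi$ be the orthogonal projection onto $JM_{k-1}$.

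Given $\ep>0$, one can adjoin finitely many basis elements of weight $k-1$ to $M$, and find a $k$-solution $J'$ on the resulting module $M'$, such that {\rm (\ref{eq:close})} holds and the following is true. For all $f\in K$ and $v\in M_{k-1}$ there is a $v'\in M'_{k-1}$ with
\begin{equation}\label{eq:graph}
\|J'v'-Jv\|\le\ep\|Jv\|,\qquad\|J'(\hat fv')-\pi J(\hat fv)\|\le\ep\|Jv\|.
\end{equation}
\end{lem}

\pf By Lemma~\ref{lem:packet} with $\Gamma=0$ we may assume that $J$ has values in $C_c^\infty$. Let $F$ be a $U$-invariant form agreeing with $G_J$ through degree $2k$. Put $Y=\{y\in M_k\,|\,\pi Jy=0\}$, identify $Y$ with $\gr_kM$, and fix a $G_J$-orthonormal basis of it.

It suffices to arrange (\ref{eq:close}) together with the following property, for arbitrarily small $\ep$. For each $f\in K$ and each basis vector $y$ of $Y$, some linear combination $e$ of the new basis elements satisfies
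\begin{equation}\label{eq:aim}
\|J'e\|\le\ep,\qquad\|J'(\hat fe)-Jy\|\le\ep.
\end{equation}
Indeed, write $\hat fv=v_1+y$ with $v_1\in M_{k-1}$ and $y\in Y$. Then $Jv_1=\pi J(\hat fv)$, and $\|Jv_1\|$, $\|Jy\|$ are bounded by a constant times $\|Jv\|$, uniformly on $K$. Extend the choice of $e$ linearly in $y$ and put $v'=v-e$. This gives (\ref{eq:graph}) with $\ep$ multiplied by a constant.

Dividing $f$ by $\lambda(f)$ and dropping its constant term only changes (\ref{eq:aim}) by a bounded factor. So we assume that $\lambda=1$ on $K$ and that $K$ lies in the space $E$ of elements of $P^m$ without constant term. Put $E_0=E\cap\ker\lambda$; it contains the $z_j$. Fix a norm on $E$ and an element $x_0\in E$ with $\lambda(x_0)=1$.

Let $0<\delta<1$. The letter $C$ will denote constants independent of $\delta$. Let $\alpha=(f_\alpha,y_\alpha)$ run over the pairs consisting of a point of a finite $\delta$-net in $K$ and a basis vector of $Y$. We adjoin one basis element $e_\alpha$ for each $\alpha$. The new $A$-generators of $M'^{[k]}$ are the $e_\alpha$ and the $\hat xe_\alpha$, where $x$ is a monomial with $2\le\deg x\le m$. The construction has four steps.

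\ms

({\em i\/}) {\em The pairing of old and new elements.} As $\gr\,U$ has no zero divisors, multiplication by $f\in K$ maps $Y$ injectively into $\gr_{k+1}M$. By compactness of $K$ there are antilinear functionals $\Lambda_\alpha$ on $\gr_{k+1}M$, of norm at most $C$, such that
\begin{equation}\label{eq:Lambda}
\Lambda_\alpha(f_\alpha y)=\la Jy_\alpha,Jy\ra\qquad(y\in Y).
\end{equation}
Regard $\Lambda_\alpha$ as a functional on $M_{k+1}$ which vanishes on $M_k$, and extend it to $M$.

Consider pairs $(\omega,\chi)$, where $\omega$ is a real linear functional on $E_0$ and $\chi$ is an evaluation on $\gr\,M^{[k]}$ at the point $(\omega(z_1),\dots,\omega(z_{2n}))$. We claim that there are finitely many such pairs $(\omega_\nu,\chi_\nu)$, independent of $\delta$, and numbers $c_{\alpha\nu}$ with $|c_{\alpha\nu}|\le C$, such that
\begin{equation}\label{eq:expand}
\Lambda_\alpha(xy)=\sum_\nu c_{\alpha\nu}\,\omega_\nu(x)\,\ol{\chi_\nu(y)}\qquad(x\in E_0,\ y\in Y).
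\end{equation}
To see this, complete the $z_j$ to a basis of $E_0$ by elements $x_l$. Suppose that
\[\sum z_j\otimes y_j+\sum x_l\otimes y_l'\in E_0\otimes Y\]
is annihilated by every $\omega\otimes\chi$. The values $\omega(x_l)$ are arbitrary, so every evaluation kills each $y'_l$ and also $\sum z_jy_j$. Evaluations separate the elements of a free $\C[z]$-module, whence $y_l'=0$ and $\sum z_jy_j=0$. The tensor is therefore annihilated by $x\otimes y\mapsto\ol{\Lambda_\alpha(xy)}$ as well. So this functional lies in the span of the $\omega\otimes\chi$. Expanding it in a fixed basis $\omega_\nu\otimes\chi_\nu$ of that span proves the claim.

\ms

({\em ii\/}) {\em Slicing $K$.} The numbers $\omega_\nu(f_\alpha-x_0)$ are bounded. Choose a set $S\subset\R$ of at most $C/\delta$ points, with absolute values at most $C$, and points $s(\alpha,\nu)\in S$ within $\delta$ of these numbers. For $s\in S$ extend $\omega_\nu$ to a functional $\omega_{\nu s}$ on $E$ by $\omega_{\nu s}(x_0)=-s$. Then
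\begin{equation}\label{eq:slab}
|\omega_{\nu,s(\alpha,\nu)}(f)|\le C\delta\qquad\mbox{whenever }\|f-f_\alpha\|\le\delta.
\end{equation}
Put $\theta=\delta^{3/4}$. Let $\gamma_{\alpha\nu s}=c_{\alpha\nu}/\theta$ if $s=s(\alpha,\nu)$, and $\gamma_{\alpha\nu s}=0$ otherwise. Define evaluations $\chi_{\nu s}$ on $\gr\,M'^{[k]}$, at the same points as the $\chi_\nu$, by
\[\chi_{\nu s}=\theta\chi_\nu\ \mbox{ on }\gr\,M^{[k]},\qquad\chi_{\nu s}(e_\alpha)=\gamma_{\alpha\nu s},\qquad\chi_{\nu s}(xe_\alpha)=\gamma_{\alpha\nu s}\,\omega_{\nu s}(x)\]
for $x\in E$. The last formula is consistent with the second when $x=z_j$.

The restriction of $\sum_{\nu,s}|\chi_{\nu s}|^2$ to $M^{[k]}$ is $\theta^2|S|\sum_\nu|\chi_\nu|^2$, and $\theta^2|S|\le C\delta^{1/2}$. Take $H$ from Lemma~\ref{lem:cone}(b) for $M$. Since $H$ is an interior point, there is a $t\le C\delta^{1/2}$ for which $tH-\theta^2|S|\sum_\nu|\chi_\nu|^2$ lies in the cone $\cc_{2k}$ of $M^{[k]}$. Extend this difference by zero on the new generators, and add it to $\sum_{\nu,s}|\chi_{\nu s}|^2$. We obtain an element $\Gamma$ of the cone $\cc_{2k}$ of $M'^{[k]}$ which equals $tH$ on $M^{[k]}$ and satisfies
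\begin{eqnarray}
\Gamma(xe_\alpha,y)&=&\sum_\nu c_{\alpha\nu}\,\omega_{\nu,s(\alpha,\nu)}(x)\,\ol{\chi_\nu(y)},\label{eq:cross}\\
\Gamma(xe_\alpha,x'e_\beta)&=&\sum_{\nu,s}\gamma_{\alpha\nu s}\ol{\gamma_{\beta\nu s}}\,\omega_{\nu s}(x)\,\omega_{\nu s}(x')\label{eq:new}
\end{eqnarray}
for $x,x'\in E$ and $y\in Y$.

By (\ref{eq:slab}) and (\ref{eq:cross}) we have $\Gamma(f_\alpha e_\alpha,y)=\la J\eta_\alpha,Jy\ra$ for some $\eta_\alpha\in Y$ with $\|J\eta_\alpha\|\le C\delta$. Put $\psi_\alpha=J(y_\alpha-\eta_\alpha)$. Then
\begin{equation}\label{eq:match}
\lambda(x)\la\psi_\alpha,Jy\ra+\Gamma(xe_\alpha,y)=\Lambda_\alpha(xy)\qquad(x\in E,\ y\in Y).
\end{equation}
This follows from (\ref{eq:expand}) when $x\in E_0$, and from (\ref{eq:Lambda}) when $x=f_\alpha$.

\ms

({\em iii\/}) {\em Invariance.} Extend $J$ to an $A$-linear map $J_0$ on $M'^{[k]}$ by
\[J_0e_\alpha=0,\qquad J_0(\hat xe_\alpha)=\lambda(x)\psi_\alpha\qquad(x\in E).\]
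This is consistent because $\lambda(z_j)=0$. We check, block by block, that $G_{J_0}+\Gamma$ agrees with a $U$-invariant form on $M'_k\times M'_k$.

On $M_k\times M_k$ it equals $F+tH$.

On pairs $(ue_\alpha,v)$ with $u\in U_1$ and $v\in M_k$ it equals $\Lambda_\alpha(u^*v)$. Both sides vanish if $u=1$ or $v\in M_{k-1}$, since $\psi_\alpha\perp JM_{k-1}$, and the remaining case is (\ref{eq:match}).

On pairs of new elements it vanishes if either is an $e_\alpha$. By (\ref{eq:new}) its value on $(\hat xe_\alpha,\hat x'e_\beta)$ is a bilinear function $b_{\alpha\beta}(x,x')$ which is {\em symmetric} in $x,x'$. By PBW we may define a functional $F_{\alpha\beta}$ on $U_2$ to be zero on every $\hat f\in U_2$ and equal to $b_{\alpha\beta}(x,x')$ on $\frac12(\hat x\hat x'+\hat x'\hat x)$. Then $F_{\alpha\beta}(\hat x'\hat x)=b_{\alpha\beta}(x,x')$, so this block too has the form (\ref{eq:forms}).

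\ms

({\em iv\/}) {\em The map $J'$.} Lemma~\ref{lem:free} and Proposition~\ref{prop:step} give a $k$-solution $J_1$ on $\bigoplus Ue_\alpha$ with values in $C_c^\infty$. We may move its support away from that of $J$. Indeed, for $c\in\R^n$ let $\sigma$ be the $*$-automorphism of $U$ induced by $f(q,p)\mapsto f(q+c,p)$. It preserves $A$ and each $U_l$, and $ue_\alpha\mapsto T_{(c,0)}J_1(\sigma(u)e_\alpha)$ is again a $k$-solution. Extend $J_1$ by zero on $M^{[k]}$, and choose $\tau>0$ so small that $\|\tau J_1e_\alpha\|\le\delta$ and $\|\tau J_1(\hat fe_\alpha)\|\le\delta$ for all $\alpha$ and all $f\in K$.

The map $J_0+\tau J_1$ is injective, with Gram form $G_{J_0}+\tau^2G_{J_1}$. Apply Lemma~\ref{lem:packet} to it and to $\Gamma$, with $d=2k$, and let $J'=J_R$. By step ({\em iii\/}), $J'$ is a $k$-solution. If $R$ is large, then
\[\|J'v-Jv\|\le C\delta^{1/4}\|Jv\|\quad(v\in M_k),\qquad\|J'e_\alpha\|\le2\delta,\]
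because $\Gamma=tH$ on $M_k$ and $\Gamma(e_\alpha,e_\alpha)=0$.

Given $f\in K$ and a basis vector $y$, choose $\alpha$ with $y_\alpha=y$ and $\|f-f_\alpha\|\le\delta$. Then $J_0(\hat fe_\alpha)=\psi_\alpha$ is within $C\delta$ of $Jy$. By (\ref{eq:slab}) and (\ref{eq:new}),
\[\Gamma(fe_\alpha,fe_\alpha)\le C\delta^2/\theta^2=C\delta^{1/2}.\]
Hence $\|J'(\hat fe_\alpha)-Jy\|\le C\delta^{1/4}$ for large $R$. The choice of $R$ can be made uniformly in $f$, since the limit in Lemma~\ref{lem:packet} is one of quadratic forms on the finite-dimensional space $M'_k$. Taking $\delta$ small gives (\ref{eq:close}) and (\ref{eq:aim}). \lqed

The elements $v'$ and $\hat fv'$ in (\ref{eq:graph}) have weight at most $k$. So by Proposition~\ref{prop:ext} we may take the map $J'$ of the lemma to be an element of $\cal Z$.

We shall apply the lemma to the following sets. List the monomials of degree at least two as $x_1,x_2,\dots$, and let $\lambda_m$ be the functional which vanishes on $P^1$ and has $\lambda_m(x_j)=m^{-j}$. Let $K_m$ consist of those $f\in P^m$ whose coefficients are at most $m$ in absolute value and for which $|\lambda_m(f)|\ge m^{-m}$. This set is compact. If $f\notin P^1$ and $x_j$ is the first of the listed monomials occurring in $f$, then $m^j\lambda_m(f)$ has a nonzero limit. Hence {\em every $f\notin P^1$ belongs to $K_m$ for all large $m$}.

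We come to our main result.

\begin{thm}[Strong Go Theorem]\label{thm:strong}
There is a Dirac map $\q$ whose domain $D$ is dense in $\s$ in the Schwartz topology and for which $\q(f)$ is essentially self-adjoint on $D$ for every $f\in P$. In particular $\q$ satisfies {\rm (Q1)--(Q4)}. In fact {\rm (\ref{eq:Q})} has these properties for generic $J\in{\cal Z}$.
\end{thm}

\pf Fix $m\ge2$, $w\in M^\infty$ and $\ep>0$. Let $\cal O$ be the set of $J\in{\cal Z}$ such that, for every $f\in K_m$ and each choice of sign, some $v\in M^\infty$ satisfies
\[\|J\big((\hat f\pm i)v-w\big)\|<\ep.\]
For fixed $v$ the left side is continuous in $(f,J)$. As $K_m$ is compact, $\cal O$ is open.

To see that it is dense, take $J\in{\cal Z}$ and a finite-dimensional subspace $V$ containing $w$. Let $M$ be generated by finitely many $e_i$, of weight $0$, with $V\subset M$. Take $\rho=1/m$ and choose $k\ge1$ with $V\subset M_{k-1}$. The compression $Jv\mapsto\pi J(\hat fv)$ is a self-adjoint operator on the finite-dimensional space $JM_{k-1}$. So there is a $v\in M_{k-1}$ with
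\[\pi J(\hat fv)\pm iJv=Jw,\qquad\|Jv\|\le\|Jw\|.\]
Lemma~\ref{lem:dec}, applied with a small $\ep'$, gives $J'\in{\cal Z}$ close to $J$ on $V$, such that for every $f\in K_m$ and each sign some $v'$ has $\|J'((\hat f\pm i)v'-w)\|\le3\ep'\|Jw\|$. Thus $J'\in{\cal O}$ if $\ep'$ is small enough.

Let $w$ run over a countable spanning set of $M^\infty$, $m$ over the integers $\ge 2$, and $\ep$ over a sequence tending to zero. Together with Theorem~\ref{thm:weak} this shows that, for generic $J$, the image $D$ is dense in $\s$ and the operators $\q(f)\pm i$ have dense range for every $f\notin P^1$. These $\q(f)$ are therefore e.s.a. If $f\in P^1$, then $\q(f)$ has the same closure as the Schr\"odinger operator on $\s$, since $D$ is dense in $\s$. So it is e.s.a.\ too, and (Q4) holds. \qed

Notice that $D$ is a core for every operator of the Weyl algebra on $\s$. For instance $\sum\q(z_j)^2$ is e.s.a.\ on $D$, so the representation of the Heisenberg algebra even satisfies Nelson's integrability criterion \cite{Ne}.

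Lemma~\ref{lem:dec} also lets us prescribe the dynamics to any accuracy.

\begin{thm}\label{thm:approx}
Let $W$ be any linear map from $P$ to symmetric operators $\s\to L^2$ which is the Schr\"odinger quantization on $P^1$; for example, Weyl quantization. There is a sequence of Dirac maps $\q_m$, each having the properties in Theorem~\ref{thm:strong}, such that for every $f\in P$ for which $W(f)$ is e.s.a.,
\[\exp\big(it\,\ol{\q_m(f)}\,\big)\longrightarrow\exp\big(it\,\ol{W(f)}\,\big)\]
strongly, uniformly for $t$ in bounded sets.
\end{thm}

\pf Each $W(f):\s\to L^2$ is continuous, by the closed graph theorem. Let $h_1,h_2,\dots$ be the normalized Hermite functions, whose span is dense in $\s$. Let $\pi_m$ be the projection onto the span of the first $m$ of them.

Fix $m\ge2$, take $\rho=1/m$, and let $M$ have basis $e_1,\dots,e_m$ of weight $0$. By Lemma~\ref{lem:free} there is a $0$-solution $e_i\mapsto\phi_i$ with $\phi_i$ as close to $h_i$ in $\s$ as we like. By (\ref{eq:forms}) there is a $U$-invariant form with
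\[F(\hat fe_i,e_j)=\la W(f)\phi_i,\phi_j\ra\qquad(f\in P^m).\]
Proposition~\ref{prop:step} gives a $1$-solution $J$, with $Je_i$ close to $\phi_i$, for which $\la J(\hat fe_i),Je_j\ra$ has these same values. If the approximations are good enough, then for all $i\le m$ and $f\in K_m$,
\[\|Je_i-h_i\|<1/m,\qquad\|\pi J(\hat fe_i)-\pi_mW(f)h_i\|<1/m,\]
where $\pi$ projects onto $JM_0$. Lemma~\ref{lem:dec} with $k=1$ now gives $J'\in{\cal Z}$ such that, for all $i\le m$ and $f\in K_m$, some $v$ satisfies
\[\|J'v-h_i\|<2/m,\qquad\|J'(\hat fv)-\pi_mW(f)h_i\|<2/m.\]
This is an open condition on $J'$, so we may take $J'$ generic. Let $\q_m$ be the resulting Dirac map.

If $f\in P^1$ the closures of $\q_m(f)$ and $W(f)$ coincide. Otherwise $f\in K_m$ for all large $m$, and so each $(h_i,W(f)h_i)$ is a limit of points on the graphs of the $\q_m(f)$. The span of the $h_i$ is a core for $W(f)$. Hence $\ol{\q_m(f)}\to\ol{W(f)}$ in the strong resolvent sense, and the assertion follows from Trotter's theorem; see \cite[\S VIII.7]{RS}. \qed

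This applies in particular to all Hamiltonians $|p|^2/2+V(q)$ with $V$ a polynomial which is bounded below.

\section{The Threshold for the Obstruction}

By \cite{Go1}, the maps just constructed must violate (Q5). We now determine how much decay in position is compatible with (Q1) and (Q2).

Let $\mu=(\mu_k)$ be a log-convex sequence of positive numbers with $\mu_0=1$. Say that $\psi\in\s$ is {\em of class $\mu$} if $\|\,|q|^k\psi\|\le C^{k+1}\mu_k$ for some $C$ and all $k$. We use the Denjoy-Carleman theorem in the following form \cite[Thms.~19.10, 19.11]{Ru}. The series $\sum\mu_k^{-1/k}$ and $\sum\mu_{k-1}/\mu_k$ converge or diverge together. Consider the smooth functions $g$ on $\R$ satisfying $\sup|g^{(k)}|\le C^{k+1}\mu_k$ for some $C$. If the series diverge, no such function except $0$ vanishes to infinite order at a point. If they converge, there are such functions which are nonnegative, have integral one, and have arbitrarily small support.

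\begin{thm}\label{thm:DC}
The following are equivalent:
\begin{itemize}
\item[{\rm (a)}] the domain of some Dirac map contains a nonzero vector of class $\mu$;
\item[{\rm (b)}] the domain of some Dirac map consists of vectors of class $\mu$;
\item[{\rm (c)}] $\sum\mu_k^{-1/k}<\infty$.
\end{itemize}
\end{thm}

The case $\mu_k=k!$ contains the Strong No-Go Theorem of \cite{Go1}, once the reduction to the Schr\"odinger representation made there has been carried out. It requires only one vector, and only analyticity for the positions. For quasi-analytic vectors in general see \cite{Nu}.

We need two known algebraic facts. Let $A'$ be the commutant of $A$ in $U$. The first is that
\begin{equation}\label{eq:tensor}
U\cong A\otimes A'
\end{equation}
(cf.\ \cite[Ch.~4]{Dix}). Indeed, suitable multiples $\partial_1,\dots,\partial_{2n}$ of the derivations ${\rm ad}\,\hat p_j$ and ${\rm ad}\,\hat q^j$ commute, are locally nilpotent on $U$, and satisfy $\partial_j\hat z_l=\delta_{jl}$. If $\partial_j^{\,l+1}u=0$, then $\partial_j^{\,l}$ kills $u-\hat z_j^{\,l}\partial_j^{\,l}u/l!$. By induction $u$ is uniquely a sum $\sum\hat z_j^{\,l}u_l$ with $\partial_ju_l=0$, and expanding in each variable in turn gives (\ref{eq:tensor}).

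The second is Groenewold's theorem in algebraic form: {\em no algebra homomorphism $U\to A$ is the identity on $A$} \cite{Gr}. The computation is set out in \cite[\S\S3--4]{Go1}. All that it asks of the operators is that one which commutes with every $\hat z_j$ be a scalar, and this holds in $A$.

\ms

\noi{\it Proof of Theorem~\ref{thm:DC}.} Clearly (b) implies (a).

Suppose (a) holds and (c) fails, and let $\psi$ be a unit vector of class $\mu$ in the domain. Put $a_k=\|\,|q|^k\psi\|$ and $b_k=a_{2k}^{1/2}$. These sequences are log-convex, $a_k^{1/k}$ is positive and nondecreasing, and $\sum a_k^{-1/k}=\infty$. Hence $\sum b_k^{-1/k}=\infty$.

Let $u\in U$, let $\hat q$ be one of the positions, and put $u_l=({\rm ad}\,\hat q)^lu$. Only finitely many $u_l$ are nonzero, and
\[\|\hat q^{\,k}u\psi\|^2=\sum_l\binom{2k}l\la\hat q^{\,2k-l}\psi,\,u_l^*u\psi\ra\le C^{k+1}a_{2k}.\]
So every vector of $U\psi$ is of class $b$.

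Let $c\in A'$ be self-adjoint and let $\phi,\phi'\in U\psi$. The function
\[h=(c\phi)\,\ol{\phi'}-\phi\,\ol{c\phi'}\]
has all its moments equal to zero, because $c$ is symmetric and commutes with the positions. Moreover $\int|q|^k|h|\le C^{k+1}b_k$. Applying the Denjoy-Carleman theorem to the Fourier transform of $h$ on each line through the origin, we get $h=0$.

Choose a ball $\Omega$ on which $\psi$ has no zeros, and take $\phi'=\psi$. We find that $c\phi=r\phi$ on $\Omega$ for all $\phi\in U\psi$, where $r=\ol{c\psi}/\ol\psi$. On $\Omega$ we then have $r\hat p_j\psi=c\hat p_j\psi=\hat p_jc\psi=\hat p_j(r\psi)$, so $r$ is constant. By linearity, for every $c\in A'$ there is a number $r(c)$ with $c\phi=r(c)\phi$ on $\Omega$ for all $\phi\in U\psi$. It follows that $r:A'\to\C$ is a unital homomorphism. By (\ref{eq:tensor}), ${\rm id}\otimes r$ is a homomorphism $U\to A$ of the kind which Groenewold's theorem forbids. Thus (a) implies (c).

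Now assume (c). Replacing each ratio $\mu_k/\mu_{k-1}$ by its minimum with $k^2$ preserves log-convexity and (c), and can only decrease $\mu$. So we may assume that $\mu_k\le k^2\mu_{k-1}$. Let $\Phi$ be the space of $\phi\in\s$ whose Fourier transform $\tilde\phi$ has compact support in the cube $(0,1)^n$ and satisfies $\sup|\partial^\beta\tilde\phi|\le C^{|\beta|+1}\mu_{|\beta|}$ for some $C$. Then $\Phi$ is $A$-invariant and consists of vectors of class $\mu$. By mollification, its Fourier transforms are dense in $L^2((0,1)^n)$.

Take a Dirac map from Theorem~\ref{thm:weak}, with domain $D$. Hermite coefficients identify $D$ with a dense space of rapidly decreasing sequences $(t_l)$ indexed by $l\in\{0,1,\dots\}^n$. Multiplication by $l_j$ is a number operator, which belongs to $A$. So it preserves $D$ and commutes with $A'$. Place $2^n$ copies of $D$ on the orthants of $\Z^n$, using $l_j\mapsto l_j$ or $l_j\mapsto-1-l_j$ in each coordinate, and form the Fourier series $t(q)=\sum t_le^{il\cdot q}$. We get a space $\cal T$ of smooth periodic functions, dense in $L^2$ of the torus. It is preserved by the $\hat p_j$, and carries a $*$-representation of $A'$ commuting with them.

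The integer translates of the cube tile $\R^n$. Hence $\phi\otimes t\mapsto\phi t$ is a multiple of an isometry from $\Phi\otimes{\cal T}$ onto a dense subspace $D'\subset\s$ of $L^2$. As each $t$ is bounded, $D'$ consists of vectors of class $\mu$. Under this identification the Schr\"odinger operators are $\hat q^j\otimes1$ and $\hat p_j\otimes1+1\otimes\hat p_j$. They commute with the operators $1\otimes c$, $c\in A'$. By (\ref{eq:tensor}) we have a $*$-representation of $U$ on $D'$, which proves (b). \qed

Thus no nonzero state in the domain of a Dirac map decays exponentially, but for any $s<1$ all of them can decay like $e^{-|q|^s}$. We do not claim essential self-adjointness for the maps constructed in this last proof.

\section{Discussion}

We have shown that Dirac's rule, essential self-adjointness and the Schr\"odinger representation are compatible on the entire polynomial algebra of $\R^{2n}$. Groenewold's identity excludes a quantization by differential operators with polynomial coefficients. Its extension to arbitrary operators on Hilbert space rests on quasi-analyticity, and fails without it. In particular (Q5) in \cite{Go1} does more than eliminate nonintegrable representations of the Heisenberg algebra.

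Our solutions are neither canonical nor explicit. They violate the von~Neumann rules, since $U$ acts faithfully on their domains. By Theorem~\ref{thm:DC} these domains contain no nonzero Gaussian or compactly supported function. One may well regard this as a physical reason for keeping (Q5). By Theorem~\ref{thm:approx}, however, the reason cannot be drawn from the time evolution of finitely many states under finitely many e.s.a.\ polynomial Hamiltonians, known to finite accuracy for a finite time.

Several questions remain. We do not know whether the essential self-adjointness of Theorem~\ref{thm:strong} can be combined with the decay of Theorem~\ref{thm:DC}(b). Our method uses finite-dimensional filtrations, and says nothing about $C^\infty(\R^{2n})$. It would also be interesting to learn which of the obstructions for other noncompact phase spaces, surveyed in \cite{Go2}, survive when the analytic vectors are removed but the basic observables still generate an irreducible unitary representation.

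\end{document}
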